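\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Symm}{Sym}
\DeclareMathOperator{\Sand}{Sand}
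\newcommand{\Trd}{\operatorname{Trd}_A}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bgift}{(A,\sigma,\pi)}
\let\phi\varphi
\numberwithin{equation}{section}

\title[The Chayet--Garibaldi algebras of type $E_7$]{A short proof of the product formula for the Chayet--Garibaldi algebras of type $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maurice Chayet and Skip Garibaldi attached a commutative non-associative algebra to every absolutely simple algebraic group. For groups of type $E_7$, Jari Desmet expressed its product in terms of generalised Freudenthal triple systems, with the help of a computer. We derive his formula by hand from two classical identities. The proof gives an explicit isomorphism over the ground field, treats all forms of $E_7$ at once, and works in every characteristic other than $2$, $3$ and $5$.
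\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely simple algebraic group over a field $k$ whose characteristic is zero or sufficiently large. In \cite{CG21}, Maurice Chayet and Skip Garibaldi build a commutative non-associative algebra $A(G)$ out of the Lie algebra $\g$ of $G$. Closely related algebras were found for the simply laced types by Tom De Medts and Michiel Van Couwenberghe \cite{DMVC21}, and $A(G)$ has since been interpreted by means of vertex algebras \cite{DMO25,DO26}.

Jari Desmet gave models of $A(G)$ on the smallest representation of $G$, first for types $G_2$, $F_4$ and some forms of $E_6$ \cite{Des23a,Des23b}, and then for type $E_7$ \cite{Des24}. A group of type $E_7$ corresponds to a \emph{generalised Freudenthal triple system}, or \emph{gift}, $\bgift$. The main theorem of \cite{Des24} (Theorem~5.4 there) identifies $A(G)$ with the space $\Symm(A,\sigma)$ of symmetric elements, under an explicit product.

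The only earlier proof that we know is the one in \cite{Des24}. It counts the equivariant products on the $1539$-dimensional representation by a character computation. It then finds the coefficients by multiplying special operators on a Brown algebra, using a computer and the calculations for $F_4$ and $E_6$. Finally, it reaches arbitrary forms by determining $\Aut(A(G))$ and applying Galois descent.

Our proof needs none of these steps. The Lie algebra $\g$ lies in $A$, and $\frac1{24}\pi$ is the orthogonal projection onto it. We show directly that
\[
\Phi\colon \Symm(A,\sigma)\to\End(\g),\qquad \Phi(a)(Y)=\tfrac1{24}\pi(aY),
\]
is an isomorphism onto $A(G)$. This map is defined over $k$, so no descent is required. Apart from the basic facts on gifts in Theorem~\ref{thm:gifts}, the verification uses two identities, each of which we prove in a few lines.

Both identities are classical. The first is the Fierz identity for $E_7$; see \cite[(A.1)]{HS14}, and \cite{Cvi08} for the general technique of contracting tensors with such identities. The second is Okubo's quartic trace identity \cite{Oku79}. Chayet and Garibaldi used the latter to embed $A(G)$ in the endomorphisms of the $56$-dimensional representation \cite[Proposition~10.5]{CG21}, and $\Phi$ is the inverse of their embedding. We also borrow their way of writing the product of $A(G)$ with a double commutator, from the proofs of \cite[Lemmas~4.2 and~4.5]{CG21}; see also \cite[\S2]{DMO25}. The product formula itself is Desmet's, and our contribution is its derivation.

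Section~\ref{sec:identities} establishes the identities, and Section~\ref{sec:algebra} proves the main theorem, Theorem~\ref{thm:main}. In Section~\ref{sec:trivial} we deduce the formula for groups with trivial Tits algebras \cite[Theorem~3.15]{Des24}. The determination of $\Aut(A(G))$ in \cite[\S4]{Des24} is neither used nor reproved.

\subsection*{Assumptions}
Throughout, $\kar k\neq 2,3,5$. This is weaker than the hypothesis of \cite{CG21,Des24}, which for type $E_7$ is $\kar k=0$ or $\kar k>19$. In an associative algebra we write $a\bullet b=\frac12(ab+ba)$, and we identify scalars with multiples of the unit.

\section{Preliminaries}

\subsection{The Chayet--Garibaldi algebras}
Let $G$ be of type $E_7$, with Lie algebra $\g$ and Killing form $K$. The dual Coxeter number is $18$.

\begin{definition}[{\cite[\S\S3--4]{CG21}}]
Let $S\colon\g\times\g\to\End(\g)$ be the symmetric bilinear map with
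\begin{equation}\label{eq:S}
S(X,X)(Y)=18[X,[X,Y]]+K(X,Y)X.
\end{equation}
The algebra $A(G)$ is the span of the operators $S(X,Y)$, with the bilinear product $\diamond$ given by
\begin{multline}\label{eq:diamond}
S(X,X)\diamond S(Y,Y)=18\,S(Y,[X,[X,Y]])+18\,S([X,Y],[X,Y])\\
+18\,S(X,[Y,[Y,X]])+K(X,Y)\,S(X,Y).
\end{multline}
\end{definition}

The four-variable formula of \cite[(4.1)]{CG21} is the polarisation of \eqref{eq:diamond}. The operators $S(X,X)$ span $A(G)$, so at most one bilinear product satisfies \eqref{eq:diamond}. The proof of Theorem~\ref{thm:main} also shows that such a product exists, including in the characteristics $7,\dots,19$ that \cite{CG21} excludes.

\subsection{Freudenthal triple systems and gifts}
Our reference is \cite{Gar01a}, which assumes only $\kar k\ne2,3$. A \emph{nondegenerate Freudenthal triple system} $(W,\omega,t)$ is a $56$-dimensional vector space $W$ with a nondegenerate alternating form $\omega$ and a trilinear product $t$, subject to the following conditions. The form $q(x,y,z,w)\coloneqq\omega(x,t(y,z,w))$ is symmetric, the quartic $q(x,x,x,x)$ is absolutely irreducible, and
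\[
t(t(x,x,x),x,y)=\omega(y,x)t(x,x,x)+q(y,x,x,x)x.
\]
In particular, $t$ is symmetric.

Let $\sigma$ be the involution on $\End(W)$ adjoint to $\omega$. For $x,y\in W$, define operators on $W$ by
\[
\phi_{x,y}(z)\coloneqq\omega(y,z)x,\qquad L_{x,y}(z)\coloneqq t(x,y,z).
\]
The map $x\otimes y\mapsto\phi_{x,y}$ identifies $W\otimes W$ with $\End(W)$, and
\begin{equation}\label{eq:rankone}
\sigma(\phi_{x,y})=-\phi_{y,x},\qquad c\,\phi_{x,y}=\phi_{cx,y},\qquad \Tr(c\,\phi_{x,y})=\omega(y,cx)
\end{equation}
for $c\in\End(W)$. Define a linear map $\pi\colon\End(W)\to\End(W)$ by
\begin{equation}\label{eq:pi}
\pi(\phi_{x,y})\coloneqq L_{x,y}+\phi_{x,y}+\phi_{y,x}.
\end{equation}
The right-hand side is symmetric in $x$ and $y$, so $\pi\circ\sigma=-\pi$.

\begin{definition}\label{def:gift}
Let $A$ be a central simple $k$-algebra with an involution $\sigma$ and a linear map $\pi\colon A\to A$. The triple $\bgift$ is a \emph{gift} if, over an algebraic closure of $k$, it becomes isomorphic to the triple $(\End(W),\sigma,\pi)$ of a nondegenerate Freudenthal triple system.
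\end{definition}

Garibaldi introduces gifts by five axioms and then proves this characterisation \cite[Definition~3.2, Example~3.3, Lemma~3.6]{Gar01a}; see also Remark~\ref{rem:signs}. We write $\Symm(A,\sigma)$ and $\Skew(A,\sigma)$ for the eigenspaces of $\sigma$ with eigenvalues $1$ and $-1$.

\begin{theorem}[\cite{Gar01a}]\label{thm:gifts}\leavevmode
\begin{enumerate}
\item The automorphism group of a gift is adjoint of type $E_7$. Every adjoint group of type $E_7$ over $k$ comes from a gift, which is unique up to isomorphism.
\item The simply connected cover of $\Aut\bgift$ is the group of all $g\in A$ such that $\sigma(g)g=1$ and conjugation by $g$ commutes with $\pi$. Its Lie algebra is $\im\pi\subseteq\Skew(A,\sigma)$. For the gift of $(W,\omega,t)$, this group is the automorphism group of $(W,\omega,t)$.
\item In a nondegenerate Freudenthal triple system,
\[
\Tr\bigl(\pi(\phi_{x,x})\pi(\phi_{y,y})\bigr)=24\bigl(q(x,x,y,y)-2\omega(x,y)^2\bigr).
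\]
\end{enumerate}
\end{theorem}
\begin{proof}
In \cite{Gar01a}, part (i) is Theorem~3.13, part (ii) is 3.9--3.11, and part (iii), which goes back to Freudenthal, is Theorem~2.3.
\end{proof}

As is well known, $W$ is the minuscule representation of the group in (ii). The gift \emph{associated} with a group $G$ of type $E_7$ is the one with automorphism group $G/Z(G)$. As $\kar k\neq2$, the simply connected and adjoint groups have the same Lie algebra. We therefore identify $\g=\Lie(G)$ with $\im\pi\subseteq A$, and a product such as $XY$ is always taken in $A$.

Finally, let $m\colon A\otimes A\to A$ be the multiplication, and let $\Sand\colon A\otimes A\to\End_k(A)$ be the linear isomorphism with $\Sand(a\otimes b)(c)=acb$. The map $\sigma_2\colon A\otimes A\to A\otimes A$ is defined by $\Sand(\sigma_2(u))=\Sand(u)\circ\sigma$. For $A=\End(W)$ this means
\begin{equation}\label{eq:sigma2}
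\sigma_2(\phi_{x,y}\otimes\phi_{z,w})=-\phi_{x,z}\otimes\phi_{y,w},
\end{equation}
see \cite[(3.1)]{Gar01a}. We abbreviate
\[
M(a,b)\coloneqq m\circ(\pi\otimes\pi)\circ\sigma_2(a\otimes b).
\]

\section{Identities in a split gift}\label{sec:identities}

In this section $k$ is algebraically closed, so $A=\End(W)$. Since $\Tr\circ\,\sigma=\Tr$, the spaces $\Symm(A,\sigma)$ and $\Skew(A,\sigma)$ are orthogonal for the trace form $(a,b)\mapsto\Tr(ab)$. Since $\pi\circ\sigma=-\pi$, we have
\begin{equation}\label{eq:parity}
\pi(a)=0,\qquad \pi(aX)=\pi(Xa),\qquad \pi(ab)=-\pi(ba)
\end{equation}
for $a,b\in\Symm(A,\sigma)$ and $X\in\g$.

\begin{lemma}\label{lem:basis}
We have $\Tr(X\pi(c))=24\Tr(Xc)$ for all $X\in\g$ and $c\in A$. There is a basis $E_1,\dots,E_{133}$ of $\g$ with $\Tr(E_iE_j)=24\delta_{ij}$, and
\begin{equation}\label{eq:basis}
\pi(c)=\sum_i\Tr(cE_i)E_i.
\end{equation}
In particular, $\pi(X)=24X$ for $X\in\g$.
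\end{lemma}
\begin{proof}
By \eqref{eq:rankone} and \eqref{eq:pi}, the right-hand side in Theorem~\ref{thm:gifts}(iii) is $24\Tr(\pi(\phi_{x,x})\phi_{y,y})$. The $\phi_{x,x}$ span $\Skew(A,\sigma)$ and their images under $\pi$ span $\g$, so the first claim holds for skew $c$. For symmetric $c$, both sides vanish.

Consequently, an element of $\g$ that is orthogonal to $\g$ is orthogonal to $A$, and hence is zero. So the basis exists. The coefficient of $E_i$ in $\pi(c)$ is $\frac1{24}\Tr(E_i\pi(c))=\Tr(cE_i)$.
\end{proof}

\subsection{The identities of Fierz and Okubo}
Fix such a basis and put
\[
\Theta(c)\coloneqq\sum_iE_i\,c\,E_i\qquad(c\in A).
\]
The first identity is a restatement of the symmetry of $t$.

\begin{lemma}[Fierz identity]\label{lem:fierz}
For all $c\in A$,
\begin{equation}\label{eq:fierz}
\Theta(c)=\pi(c)-c+2\sigma(c)+\Tr(c).
\end{equation}
In particular, $\Theta(a)=a+\Tr(a)$ for $a\in\Symm(A,\sigma)$, and $\Theta(X)=21X$ for $X\in\g$.
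\end{lemma}
\begin{proof}
We may take $c=\phi_{x,y}$. For $z\in W$, equations \eqref{eq:rankone}, \eqref{eq:pi} and \eqref{eq:basis} give
\begin{align*}
\Theta(c)z&=\sum_i\omega(y,E_iz)E_ix=\pi(\phi_{z,y})x=t(x,y,z)+\omega(y,x)z-\omega(x,z)y,\\
\pi(c)z&=t(x,y,z)+\omega(y,z)x+\omega(x,z)y.
\end{align*}
The difference is $-\omega(y,z)x-2\omega(x,z)y+\omega(y,x)z=(-c+2\sigma(c)+\Tr(c))z$.
\end{proof}

\begin{remark}\label{rem:signs}
The axioms (G4) and (G5) for a gift are printed with $-\hat\sigma$ and $-24$ in \cite[Definition~5.1]{Des24} and in the arXiv version of \cite{Gar01a}. For the split model \eqref{eq:pi}, with which both papers work, these should read $+\hat\sigma$ and $+24$. This is why Definition~\ref{def:gift} is phrased through the split model. As a check on the sign, $\Theta(1)=57$ has trace $57\cdot56=24\cdot133$.
\end{remark}

\begin{lemma}\label{lem:okubo}
Let $X,Y\in\g$. Then
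\begin{enumerate}
\item $K(X,Y)=3\Tr(XY)$;
\item $\pi(X^3)=\Tr(X^2)X$ \textup{(Okubo's identity)}.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:fierz}, $\sum_i[E_i,[E_i,Y]]=2(57-21)Y=72Y$. The trace form is invariant, so
\[
24K(X,Y)=\sum_i\Tr(E_i[X,[Y,E_i]])=\sum_i\Tr(X[E_i,[E_i,Y]])=72\Tr(XY).
\]

(ii) We first show that $24\Tr(X^4)=\Tr(X^2)^2$. Let $\h$ be the Lie algebra of a maximal torus. The adjoint action $G\times\h\to\g$ is dominant, because its differential at $(1,H)$ is onto when no root vanishes on $H$. So we may assume $X\in\h$. In the usual coordinates for the subsystem $A_7\subset E_7$, the eigenvalues of $X$ on the minuscule representation $W$ are $\pm(x_i+x_j)$ for $1\le i<j\le8$, where $\sum x_i=0$. With $p_r=\sum x_i^r$, and summing over all $i,j\in\{1,\dots,8\}$, we get
\[
\Tr(X^2)=\sum_{i,j}(x_i+x_j)^2-4p_2=12p_2,\qquad
\Tr(X^4)=\sum_{i,j}(x_i+x_j)^4-16p_4=6p_2^2.
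\]
This proves the claim. Linearising it gives $24\Tr(X^3E_i)=\Tr(X^2)\Tr(XE_i)$, and (ii) follows from Lemma~\ref{lem:basis}.
\end{proof}

\subsection{Rewriting the term $M(a,b)$}
For $a,b\in\Symm(A,\sigma)$, put
\[
N(a,b)\coloneqq\sum_j\pi(aE_j)\,b\,E_j.
\]
This expression involves $a$ only through the operator $Y\mapsto\pi(aY)$ on $\g$, which makes it easier to evaluate than $M(a,b)$. The two differ only by trace terms.

\begin{lemma}\label{lem:MN}
Let $a,b\in\Symm(A,\sigma)$. Then
\begin{enumerate}
\item $M(a,b)=N(a,b)+\Tr(a)b-\Tr(ab)$;
\item $\sum_j\pi(aE_j)E_j=80a+23\Tr(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{eq:M}
M(c,d)=\sum_j\pi\bigl(cE_j\sigma(d)\bigr)E_j\qquad\text{for all }c,d\in A.
\end{equation}
Indeed, let $c=\phi_{x,y}$ and $d=\phi_{z,w}$. By \eqref{eq:sigma2} and \eqref{eq:basis}, the left-hand side is $-\sum_j\omega(w,E_jy)\pi(\phi_{x,z})E_j$. On the right, $cE_j\sigma(d)=-\omega(y,E_jw)\phi_{x,z}$, and $\omega(y,E_jw)=\omega(w,E_jy)$ because $E_j$ is skew.

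(i) Solve \eqref{eq:fierz} for $\pi(c)$, and apply the result to $c=aE_jb$ and to $c=aE_j$. This gives
\[
\pi(aE_jb)-\pi(aE_j)b=\sum_iE_iaE_j[b,E_i]+2bE_ja-2E_jab-\Tr(baE_j).
\]
Multiplying on the right by $E_j$ and summing over $j$, we obtain
\[
M(a,b)-N(a,b)=\sum_iE_ia\,\Theta([b,E_i])+2b\,\Theta(a)-2\Theta(ab)-\pi(ba).
\]
The element $[b,E_i]$ is symmetric of trace zero, so $\Theta$ fixes it, and the sum over $i$ equals $\Theta(ab)-\Theta(a)b$. Moreover, $\Theta(ab)+\pi(ba)=2ba-ab+\Tr(ab)$ by \eqref{eq:fierz} and \eqref{eq:parity}. Hence
\[
M(a,b)-N(a,b)=2b\,\Theta(a)-\Theta(a)b-\bigl(2ba-ab+\Tr(ab)\bigr)=\Tr(a)b-\Tr(ab).
\]

(ii) By \eqref{eq:parity} and \eqref{eq:M}, the sum is $M(1,a)$. By (i), this equals $24\Theta(a)+56a-\Tr(a)=80a+23\Tr(a)$.
\end{proof}

\section{The algebra of type $E_7$}\label{sec:algebra}

Now let $k$ be any field with $\kar k\ne2,3,5$. Let $G$ be a group of type $E_7$ over $k$ with associated gift $\bgift$, and write $\Trd$ for the reduced trace. Define
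\begin{align*}
\Phi&\colon\Symm(A,\sigma)\to\End(\g), & \Phi(a)(Y)&\coloneqq\tfrac1{24}\pi(aY),\\
s&\colon\g\times\g\to\Symm(A,\sigma), & s(X,Y)&\coloneqq108\,X\bullet Y-\tfrac32\Trd(XY).
\end{align*}
Both maps are defined over $k$ and are $G$-equivariant. Injectivity, spanning and polynomial identities can all be checked after extending scalars. So in the two proofs below we assume that $k$ is algebraically closed, and we use the notation of Section~\ref{sec:identities}.

\subsection{The underlying vector space}
The formula for $s$ is that of \cite[Proposition~10.5]{CG21}, and part (i) below is a version of that result.

\begin{proposition}\label{prop:linear}\leavevmode
\begin{enumerate}
\item $\Phi(s(X,Y))=S(X,Y)$ for all $X,Y\in\g$.
\item The map $\Phi$ is injective, and the elements $s(X,X)$ span $\Symm(A,\sigma)$.
\end{enumerate}
Hence $\Phi$ is a linear bijection from $\Symm(A,\sigma)$ onto $A(G)$.
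\end{proposition}
\begin{proof}
(i) Linearise Lemma~\ref{lem:okubo}(ii), and apply $\pi$ to $X^2Y-2XYX+YX^2=[X,[X,Y]]\in\g$. Since $\pi(YX^2)=\pi(X^2Y)$, the results are
\begin{align*}
2\pi(X^2Y)+\pi(XYX)&=\Tr(X^2)Y+2\Tr(XY)X,\\
\pi(X^2Y)-\pi(XYX)&=12[X,[X,Y]].
\end{align*}
Adding these equations and multiplying by $\frac32$ gives
\[
\tfrac92\pi(X^2Y)-\tfrac32\Tr(X^2)Y=18[X,[X,Y]]+3\Tr(XY)X.
\]
By Lemma~\ref{lem:okubo}(i), this says that $\Phi(s(X,X))=S(X,X)$. Now polarise.

(ii) If $\Phi(a)=0$, then $a$ is a scalar by Lemma~\ref{lem:MN}(ii), because $80\neq0$ in $k$. As $\Phi(1)=\id_\g$, it follows that $a=0$.

Next let $a$ be symmetric of trace zero. Taking the symmetric part and the trace in Lemma~\ref{lem:MN}(ii), we find
\[
\sum_js(\pi(aE_j),E_j)=108\cdot80\,a.
\]
So the span of the $s(X,Y)$ contains the trace zero hyperplane of $\Symm(A,\sigma)$. It also contains $s(E_1,E_1)$, which has trace $24^2\neq0$. By polarisation, the $s(X,X)$ have the same span.
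\end{proof}

\subsection{Calculating the product}

\begin{theorem}[{cf.\ \cite[Theorem~5.4]{Des24}}]\label{thm:main}
Let $G$ be any group of type $E_7$ over a field $k$ with $\kar k\neq2,3,5$, and let $\bgift$ be the associated gift. Then
\begin{multline}\label{eq:main}
a\circledast b\coloneqq\tfrac14\,a\bullet b-\tfrac1{192}\,m\circ(\pi\otimes\pi)\circ\sigma_2(a\otimes b)+\tfrac1{48}\bigl(\Trd(a)b+\Trd(b)a\bigr)\\
+\tfrac1{576}\bigl(\Trd(a)\Trd(b)+\Trd(ab)\bigr)1_A
\end{multline}
defines a product on $\Symm(A,\sigma)$, and $\Phi\colon(\Symm(A,\sigma),\circledast)\to(A(G),\diamond)$ is a $G$-equivariant isomorphism of $k$-algebras.
\end{theorem}
\begin{proof}
Let $X\in\g$ and $b\in\Symm(A,\sigma)$. We claim that
\begin{equation}\label{eq:key}
s(X,X)\circledast b=9[X,[X,b]]+s\bigl(X,\Phi(b)(X)\bigr).
\end{equation}
Put $\tau=\Tr(X^2)$ and $a=s(X,X)=108X^2-\frac32\tau$, so that $\Tr(a)=24\tau$. By Lemma~\ref{lem:MN}(i),
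\[
192\,a\circledast b+N(a,b)=48\,a\bullet b+3\Tr(a)b+4\Tr(b)a+\tfrac43\Tr(ab)+\tfrac13\Tr(a)\Tr(b).
\]
On the right, the terms containing $\tau$ add up to $(-72+72)\tau b+(-6-2+8)\tau\Tr(b)=0$. What remains is
\begin{equation}\label{eq:first}
192\,a\circledast b+N(a,b)=432\bigl(12X^2\bullet b+\Tr(b)X^2+\tfrac13\Tr(X^2b)\bigr).
\end{equation}

We now compute $N(a,b)$. By Proposition~\ref{prop:linear}(i), $\pi(aE_j)=432[X,[X,E_j]]+72\Tr(XE_j)X$. Since $\sum_j\Tr(XE_j)E_j=24X$, this gives
\begin{equation}\label{eq:second}
N(a,b)=432\Bigl(4XbX+\sum_j[X,[X,E_j]]\,b\,E_j\Bigr).
\end{equation}
The matrix of $\ad X$ in the basis $(E_j)$ is skew-symmetric, so
\begin{align*}
\sum_j[X,[X,E_j]]\,b\,E_j&=-\sum_j[X,E_j]\,b\,[X,E_j]\\
&=X\Theta(b)X+\Theta(XbX)-X\Theta(bX)-\Theta(Xb)X.
\end{align*}
By \eqref{eq:fierz} and \eqref{eq:parity}, the four values of $\Theta$ are
\begin{align*}
\Theta(b)&=b+\Tr(b), & \Theta(bX)&=\pi(bX)-bX-2Xb,\\
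\Theta(XbX)&=XbX+\Tr(X^2b), & \Theta(Xb)&=\pi(bX)-Xb-2bX.
\end{align*}
Thus \eqref{eq:second} becomes
\[
N(a,b)=432\bigl(8XbX+4X^2\bullet b-2X\bullet\pi(bX)+\Tr(b)X^2+\Tr(X^2b)\bigr).
\]
Subtracting this from \eqref{eq:first} and dividing by $192$, we get
\[
a\circledast b=\bigl(18X^2\bullet b-18XbX\bigr)+\bigl(\tfrac92X\bullet\pi(bX)-\tfrac32\Tr(X^2b)\bigr).
\]
The first bracket is $9[X,[X,b]]$. The second is $s(X,\frac1{24}\pi(bX))$, because $\Tr(X\pi(bX))=24\Tr(X^2b)$ by Lemma~\ref{lem:basis}. This proves \eqref{eq:key}. In particular, $\Symm(A,\sigma)$ is closed under $\circledast$, by Proposition~\ref{prop:linear}(ii).

Finally, take $b=s(Y,Y)$ in \eqref{eq:key}. Then $\Phi(b)(X)=18[Y,[Y,X]]+K(X,Y)Y$. The definition of $s$ shows that $[X,s(Y,Z)]=s([X,Y],Z)+s(Y,[X,Z])$ for all $Y,Z\in\g$. Using this twice, we find
\begin{multline*}
s(X,X)\circledast s(Y,Y)=18\,s(Y,[X,[X,Y]])+18\,s([X,Y],[X,Y])\\
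+18\,s(X,[Y,[Y,X]])+K(X,Y)\,s(X,Y).
\end{multline*}
This is \eqref{eq:diamond} with $s$ in place of $S$. By Proposition~\ref{prop:linear}, the bijection $\Phi$ therefore carries $\circledast$ to $\diamond$.
\end{proof}

\section{Groups with trivial Tits algebras}\label{sec:trivial}

Up to isogeny, the groups of type $E_7$ with trivial Tits algebras are the automorphism groups of the nondegenerate Freudenthal triple systems over $k$, and these systems may be taken to come from Brown algebras \cite{Gar01b}. For such groups we can expand \eqref{eq:main} in terms of $\omega$ and $t$. This expansion also occurs in the proof of \cite[Proposition~5.3]{Des24}, where it is used in the opposite direction. Put
\[
x\wedge y\coloneqq\phi_{y,x}-\phi_{x,y},\qquad x\vee y\coloneqq\phi_{x,y}+\phi_{y,x}.
\]
The operators $x\wedge y$ span $\Symm(\End(W),\sigma)$, and $\Tr(x\wedge y)=2\omega(x,y)$.

\begin{corollary}[{cf.\ \cite[Theorem~3.15]{Des24}}]
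Let $(W,\omega,t)$ be a nondegenerate Freudenthal triple system over $k$, and let $G$ be its automorphism group or the adjoint quotient of that group. Then $A(G)$ is isomorphic to the span of the operators $x\wedge y$, with product
\[
(x\wedge y)\circledast(z\wedge w)=\tfrac1{96}\Lambda+\tfrac{23}{192}P+\tfrac1{32}Q+\tfrac1{288}\bigl(2\omega(x,y)\omega(z,w)+f\bigr)\id_W,
\]
where
\begin{align*}
\Lambda&=L_{x,z}\bullet L_{y,w}-L_{x,w}\bullet L_{y,z},\\
P&=\omega(x,z)\,y\wedge w+\omega(y,w)\,x\wedge z-\omega(x,w)\,y\wedge z-\omega(y,z)\,x\wedge w,\\
Q&=\omega(x,y)\,z\wedge w+\omega(z,w)\,x\wedge y,\\
f&=\omega(x,z)\omega(y,w)-\omega(x,w)\omega(y,z).
\end{align*}
\end{corollary}
\begin{proof}
The Jordan product of two symmetric operators, or of two skew operators, is the symmetric part of their product. The symmetric part of $\phi_{x,y}$ is $-\frac12x\wedge y$. So for $u$ symmetric and $v$ skew, \eqref{eq:rankone} gives
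\begin{equation}\label{eq:rules}
u\bullet(x\wedge y)=\tfrac12(ux\wedge y+x\wedge uy),\qquad v\bullet(x\vee y)=-\tfrac12(vx\wedge y+vy\wedge x).
\end{equation}
Let $a=x\wedge y$ and $b=z\wedge w$. The first rule yields $a\bullet b=\frac12P$, and hence $\Tr(ab)=2f$. By \eqref{eq:sigma2} and \eqref{eq:pi},
\[
-\tfrac12M(a,b)=(L_{x,z}+x\vee z)\bullet(L_{y,w}+y\vee w)-(L_{x,w}+x\vee w)\bullet(L_{y,z}+y\vee z).
\]
By the second rule in \eqref{eq:rules}, the two mixed terms of the first product add up to
\[
-\tfrac12\bigl(t(x,y,z)\wedge w+t(x,z,w)\wedge y+t(x,y,w)\wedge z+t(y,z,w)\wedge x\bigr).
\]
This is symmetric in $z$ and $w$, so it cancels against the mixed terms of the second product. The same rule gives
\[
(x\vee z)\bullet(y\vee w)=-\tfrac12\bigl(\omega(x,y)\,z\wedge w+\omega(z,y)\,x\wedge w+\omega(x,w)\,z\wedge y+\omega(z,w)\,x\wedge y\bigr).
\]
Subtracting the same expression with $z$ and $w$ exchanged leaves $-\frac12P-Q$. Hence $M(a,b)=-2\Lambda+P+2Q$, and \eqref{eq:main} reads
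\[
a\circledast b=\tfrac18P-\tfrac1{192}(-2\Lambda+P+2Q)+\tfrac1{24}Q+\tfrac1{576}\bigl(4\omega(x,y)\omega(z,w)+2f\bigr).
\]
Collecting terms and applying Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
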